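\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
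\newcommand{\cT}{\mathcal T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Stability conditions of arbitrary fibre volume]{Stability conditions of arbitrary fibre volume on fibred threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Sun's conjectural Bogomolov--Gieseker type inequality for every smooth projective threefold fibred over a curve with integral normal fibres, and for every positive value of its leading coefficient. The resulting stability conditions have the support property on the full numerical Grothendieck group, and the volume of the fibres can be arbitrarily small. The main point is that, up to an arbitrarily small error, the correction term in the Bayer--Macr\`i--Toda inequality can be taken to be a curve class contained in a fibre.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

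\section{Introduction}
Bayer, Macr\`i and Toda \cite{BMT} reduced the construction of Bridgeland stability conditions \cite{Bri} on a threefold to an inequality for $\ch_3$. Sun \cite{Sun1} gave a relative version of this reduction for threefolds fibred over a curve. He proved the required inequality for $\mathbb P^2$-bundles, obtained locally finite stability conditions on them, and left open whether his construction has the support property; see also the sequel \cite{Sun2}. For a product with a curve, Yucheng Liu \cite{Liu} had constructed stability conditions out of those on the fibre.

Since then Chunyi Li \cite{Li} has shown that every smooth projective variety carries stability conditions, and the full support property is known for them \cite{LLL,Che,GRRZ}. They are constructed near the large volume limit. Li, Liu, Perry and Zhao \cite{LLPZ} proved the Bayer--Macr\`i--Toda inequality with a correction term, namely a constant depending on the threefold times the square of the polarization; see also \cite{OAI,Rek}. On a fibred threefold these results give stability conditions for which the fibres, as well as the base, are large. Here we remove the restriction on the fibres.

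We fix a morphism $f:X\to C$ from a smooth complex projective threefold onto a smooth curve, with integral normal fibres as in \cite{Sun2}. Thus $f$ has finitely many critical points. Let $F$ be the class of a fibre, $H$ a nef and $f$-ample divisor, and $\ch^\beta=e^{-\beta H}\ch$. Let $(\alpha,\beta,t)\in\sqrt{\Q_{>0}}\times\Q\times\Q_{\ge0}$ be any triple such that $H_t=H+tF$ is ample; this is automatic if $t>0$. Let $\cA^{\alpha,\beta}_t$ be Sun's heart, recalled in Section \ref{S6}, and put
\[
Z_{a,l}=(aH^2+lHF)\ch_1^\beta-\ch_3^\beta+i\Big(H_t\ch_2^\beta-\frac{t+1}2\alpha^2H^2F\ch_0\Big).
\]

\begin{theorem}[=Theorem \ref{stab}]\label{A}
For every $a>0$ and all sufficiently large $l$, the pair $(Z_{a,l},\cA^{\alpha,\beta}_t)$ is a stability condition with the support property on the full numerical Grothendieck group of $X$.
\end{theorem}

On a smooth fibre, this heart and central charge restrict to those of the standard stability condition attached to $\beta H+i\sqrt{2a}\,H$ (Remark \ref{fibre}). The theorem rests on the following form of \cite[Conjecture 5.2]{Sun1}. That conjecture asks for one triple $(\alpha,\beta,t)$ and one $a>0$, and allows three further terms on the right.

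\begin{theorem}[see Theorem \ref{conj}]\label{B}
For every $a>0$ there is a constant $b$ such that
\[
\ch_3^\beta(E)\le(aH^2+bHF)\ch_1^\beta(E)
\]
for all $\nu_{\alpha,\beta,t}$-semistable objects $E$ with $\nu_{\alpha,\beta,t}(E)=0$.
\end{theorem}

We show that such objects are tilt-semistable in the ordinary sense. Together with \cite[Theorem 1.1]{LLPZ}, this already gives Theorem \ref{B} for large $a$. The whole range $a>0$ needs a new inequality.

\begin{theorem}[see Theorem \ref{BG}]\label{C}
Let $L$ be ample, $\rho\in\sqrt{\Q_{>0}}$ and $\eps>0$. There is a constant $b$ such that
\[
\ch_3^B(E)\le(\eps L^2+bLF)\ch_1^B(E)
\]
for all $B\in\NS(X)_\Q$ and all $E$ that are semistable of slope zero for the tilt-slope $(L\ch_2^B-\frac12\rho^2L^3\ch_0)/L^2\ch_1^B$.
\end{theorem}

This fails for $\eps<0$, and it fails if reducible fibres are allowed (Remark \ref{sharp}). We do not decide the case $\eps=0$, and $b$ is not explicit.

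Here is an outline of the proof. It suffices to treat objects with $LF\ch_1^B\ll L^2\ch_1^B$. We show that the Frobenius pullback of such an object modulo a large prime is almost semistable. A well chosen step of its Harder--Narasimhan filtration carries a meromorphic connection whose polar divisors are, on average, almost vertical. An almost vertical divisor cannot have a very negative normal sheaf. This forces the step to grow slowly under differential operators, so that it is close to the pullback of a subobject of $E$.

Frobenius pullbacks were applied to this kind of inequality in \cite{Sun0,LLPZ}, following Gieseker and Langer. Section \ref{S3} is a variant of the estimates of \cite{LLPZ}, proved in the form we need. The comparison of aisles in Section \ref{S2} is in the spirit of \cite{Lireal}. Lemma \ref{normal} is an analogue of Vojta's $1+\eps$ inequality over function fields, proved by McQuillan and Yamanoi; see \cite{Yam}, and \cite{Voj} for a proof by curvature. Lemma \ref{local} uses the trace argument of Gabber's involutivity theorem \cite{Gab}.

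\subsection*{Organization of the paper}
Section \ref{S2} compares tilt-stability for different parameters. Section \ref{S3} treats reduction modulo $p$, and Section \ref{S4} contains the lemmas on divisors and connections. Theorem \ref{C} is proved in Section \ref{S5}, and Theorems \ref{A} and \ref{B} in Section \ref{S6}.

\subsection*{Notation}
For a heart $\cB$ we write $\D^{\le0}_\cB$, $\D^{\ge0}_\cB$ and $\cH^i_\cB$ for its t-structure and cohomology, and omit $\cB$ if it is $\Coh(X)$. Two-term complexes $[A\to A']$ sit in degrees $-1,0$. We put $n(E)=\rk\cH^{-1}(E)+\rk\cH^0(E)$. The \emph{slopes} of an object are those of its Harder--Narasimhan factors. All twists $B$, and the squares of all radii $\rho$, are rational.

\section{Tilt-stability}\label{S2}
In this section $X$ is a smooth projective threefold over any algebraically closed field, $L$ is very ample and $h=L^3$. We fix a rational $c_0\ge0$ and assume that
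\begin{equation}\label{Bog}
L\ch_2(V)\le\frac{L\ch_1(V)^2}{2\rk V}+c_0\rk V
\end{equation}
for all $\mu_L$-semistable torsion free sheaves $V$. One can take $c_0=0$ in characteristic zero, and on $\mathbb P^3$ in any characteristic \cite{Lan}. Put
\[
v^B=L^2\ch_1^B,\qquad \mu=\frac{v^B}{h\rk},\qquad
\theta_{B,\rho}=L\ch_2^B-\Big(c_0+\frac{h\rho^2}2\Big)\rk,\qquad \nu_{B,\rho}=\frac{\theta_{B,\rho}}{v^B}.
\]
Let $\Coh^B$ be the tilt of $\Coh(X)$ at $\mu=0$. The usual theory of $\nu_{B,\rho}$-stability on $\Coh^B$, including Harder--Narasimhan filtrations and walls, depends only on \eqref{Bog}; see \cite{BMT,BMS}, and \cite[Section 2.2]{LLPZ} in positive characteristic. We write $G^\lambda\subset G$ for the part of $G\in\Coh^B$ with slopes $\ge\lambda$, and $\cS(B,\rho)$ for the class of semistable objects of slope zero.

\subsection{Change of heart}
Let $(\cT,\cF)$ be a torsion pair in $\Coh(X)$ with tilt $\cB=\langle\cT,\cF[1]\rangle$, and let $\Theta$ be a homomorphism from $K(X)$ to a totally ordered abelian group. Let $\cP(\Theta,\cT)$ consist of the $E\in\D^{\le0}_\cB$ such that $\Theta\ge0$ on all quotients of $\cH^0_\cB(E)$. These quotients are the objects $Q$ in triangles $K\to E\to Q$ with $K\in\D^{\le0}_\cB$ and $Q\in\D^{\ge0}_\cB$. The class $\cP(\Theta,\cT)$ is closed under extensions and contains $\D^{\le-1}_\cB$.

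\begin{lemma}\label{compare}
Let $\cT_1\subset\cT_0$ and $\mathcal C=\cT_0\cap\cF_1$. If $\Theta\le0$ on $\mathcal C$, then $\cP(\Theta,\cT_1)\subset\cP(\Theta,\cT_0)$. Equality holds if $\Theta<0$ on all nonzero objects of $\mathcal C$.
\end{lemma}
\begin{proof}
Every $K\in\D^{\le0}_{\cB_0}$ sits in a triangle $K'\to K\to S$ with $K'\in\D^{\le0}_{\cB_1}$ and $S\in\mathcal C$. Let $E\in\cP(\Theta,\cT_1)$, and take a triangle $K\to E\to Q$ as above for $\cB_0$. The cone $Q'$ of $K'\to E$ is an extension of $Q$ by $S$, so it lies in $\D^{\ge0}_{\cB_1}$. Hence $\Theta(Q)=\Theta(Q')-\Theta(S)\ge0$.

Now assume the strict inequality and let $E\in\cP(\Theta,\cT_0)$. The triangle $E'\to E\to S$ forces $S=0$, so $E\in\D^{\le0}_{\cB_1}$. A quotient $Q$ of $\cH^0_{\cB_1}(E)$ sits in a triangle $S[1]\to Q\to Q_0$, with $S\in\mathcal C$ and $Q_0$ a quotient of $\cH^0_{\cB_0}(E)$. Hence $\Theta(Q)=\Theta(Q_0)-\Theta(S)\ge0$.
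\end{proof}

A \emph{degree function} is $\delta=LD\ch_1^B-b\rk$, with $D\not\equiv0$ a nef $\Q$-divisor and $b\in\Q$. Let $\cT_\delta$ be the torsion class of sheaves all of whose nonzero torsion free quotients have $\delta>0$. We call $\delta$ \emph{admissible} for $(B,\rho)$ if $b=0$ or $|b|<\rho\sqrt{h\,LD^2}$. By the Hodge index theorem this is a convex condition.

Let $\delta_s=(1-s)\delta_0+s\delta_1$. On the torsion free quotients of a fixed sheaf $V$, the pair $(\delta_0,\delta_1)$ is bounded below and takes values in a lattice, so it has finitely many minimal values in each rank. Thus semistability of $V$, and the condition $V\in\cT_{\delta_s}$, change only at finitely many rational $s$. It follows that \eqref{Bog} holds for sheaves that are semistable with respect to any $LD$. Indeed, if such a sheaf is not $\mu_L$-semistable, then for an intermediate polarization it is an extension of two semistable sheaves of equal slope. Now use induction on the rank and the Hodge index theorem.

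\begin{lemma}\label{indep}
Let $\delta_0,\delta_1$ be admissible and $\cT=\cT_{\delta_0}\cap\cT_{\delta_1}$. Then $\theta_{B,\rho}<0$ on the nonzero sheaves of $\cT_{\delta_0}\cap\cT^\perp$. Hence $\cP(B,\rho):=\cP(\theta_{B,\rho},\cT_\delta)$ is the same for all admissible $\delta$.
\end{lemma}
\begin{proof}
We treat all nonzero $V\in\cT_{\delta_u}\cap\cT^\perp$, $u\in[0,1]\cap\Q$, by induction on the rank. Such a $V$ is torsion free and lies outside $\cT_{\delta_i}$ for $i=0$ or $1$. Moving from $u$ to $i$, let $s$ be the first value with $V\notin\cT_{\delta_s}$, and let $V'$ be the $\cT_{\delta_s}$-part of $V$. Then $V/V'$ is nonzero and semistable with $\delta_s(V/V')=0$. By \eqref{Bog}, the Hodge index theorem and admissibility, $\theta_{B,\rho}(V/V')<0$. The induction hypothesis applies to $V'$. The last claim follows from Lemma \ref{compare}.
\end{proof}

Note that a nonzero $E\in\Coh^B$ lies in $\cS(B,\rho)$ if and only if $E\in\cP(B,\rho)$, $\theta_{B,\rho}(E)=0$, and $\Hom(\cO_x,E)=0$ for all closed points $x$.

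\subsection{Change of parameters}
For $\lambda\in\Q$ put $B_\lambda=B+\lambda L$ and $\rho_\lambda=\sqrt{\rho^2+\lambda^2}$. Then $\theta_{B_\lambda,\rho_\lambda}=\theta_{B,\rho}-\lambda v^B$, and $v^B$ is admissible for $(B_\lambda,\rho_\lambda)$. So
\[
\cP[\lambda]=\cP_{B,\rho}[\lambda]:=\cP(B_\lambda,\rho_\lambda)
\]
is the aisle generated by $\D^{\le-1}_{\Coh^B}$ and the objects of $\Coh^B$ with slopes $\ge\lambda$. Let $\cQ[\lambda]$ be its right orthogonal. We call a vector bundle \emph{$k$-presented} if it is the cokernel of a map between direct sums of line bundles $\cO(-jL)$ with $0\le j\le k$.

\begin{lemma}\label{rules}\leavevmode
\begin{enumerate}
\item If $D$ is an ample $\Q$-divisor and $h(\rho'-\rho)^2<LD^2$, then $\cP(B+D,\rho')\subset\cP(B,\rho)$.
\item If $V$ is $k$-presented and $\lambda,\lambda-4k\in[-\rho,\rho]$, then $\cP[\lambda]\otimes V\subset\cP[\lambda-4k]$.
\item Let $D$ be nef. If $W$ is a quotient of $\cH^0(U)$ with $U\in\cP[\lambda]$, then
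\[
LD\ch_1^{B_\lambda}(W)\ge\rho_\lambda\sqrt{h\,LD^2}\,\rk W.
\]
If $W\subset\cH^{-1}(Q)$ with $Q\in\cQ[\lambda']$ for all $\lambda'>\lambda$, the same bound holds for $-LD\ch_1^{B_\lambda}(W)$. In particular, if $|\lambda|\le\rho$, then $\mu^-(\cH^0U)>\rho/3$ and $\mu^+(\cH^{-1}Q)<-\rho/3$.
\item If $U\in\cP[\lambda]$ with $|\lambda|\le\rho$, and $W$ is a torsion quotient of $\cH^0(U)$ with $v^B(W)<\rho/3$, then $W\in\cP[\lambda]$.
\item If the $\nu_{B,\rho}$-slopes of $G\in\Coh^B$ lie in $[-\rho,\rho]$, then its $\nu_{B,\rho'}$-slopes have absolute value at most $2\max\{\rho,\rho'^2/\rho\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $x=\sqrt{LD^2/h}$. After subdividing we may assume $x<\rho+\rho'$. Then $x,\rho,\rho'$ satisfy the strict triangle inequalities, which say that
\[
\delta=\theta_{B,\rho}-\theta_{B+D,\rho'}=LD\ch_1^B-\tfrac h2(x^2+\rho^2-\rho'^2)\rk
\]
is admissible for both pairs. Since $\delta\ge0$ on the tilt at $\cT_\delta$, the inclusion follows.

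(2) For $V=\cO(-jL)$ apply (1) with $D=3jL$, using $|d\rho_\lambda/d\lambda|<3/4$ on $[-\rho,\rho]$. In general use the presentation and the inclusion $\D^{\le-2}\subset\cP[\lambda-4k]$.

(3) We have $\cH^0(U)\in\cT_\delta$ for all $\delta$ admissible for $(B_\lambda,\rho_\lambda)$. If $\delta$ is admissible for $(B_{\lambda'},\rho_{\lambda'})$, then $\cT_\delta[1]\subset\cP[\lambda']$, so $\Hom(\cT_\delta,\cH^{-1}Q)=0$. Let $\lambda'\to\lambda$.

(4) By (3), the kernel of $\cH^0(U)\to W$ has $\mu^->0$. So $W$ is a quotient of $\cH^0_{\Coh^B}(U)$.

(5) By (1), $\cP_{B,\rho'}[\lambda']\subset\cP_{B,\rho}[\lambda]$ whenever $\lambda'\pm\rho'_{\lambda'}>\lambda\pm\rho_\lambda$ for both signs. This holds near $\lambda=\rho$, $\lambda'=2\max\{\rho,\rho'^2/\rho\}$, which gives the upper bound. The lower bound is symmetric.
\end{proof}

We record three consequences of (3). If $E\in\cS(B,\rho)$ and $D$ is nef, then
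\begin{equation}\label{nef}
LD\ch_1^B(E)\ge\rho\sqrt{h\,LD^2}\,n(E)\ge0.
\end{equation}
If $G\in\Coh^B$ has slopes in $[-\Lambda\rho,\Lambda\rho]$, where $\Lambda\ge1$, then
\begin{equation}\label{rank}
h\rho\,n(G)\le3\Lambda v^B(G).
\end{equation}
If moreover $G$ is semistable of slope $\lambda$, then $G\in\cS(B_\lambda,\rho_\lambda)$. When $c_0\le h\rho^2$, expanding the twist and using \eqref{rank} gives
\begin{equation}\label{recentre}
v^{B_\lambda}(G)=\big(1+O_\Lambda(|\lambda|/\rho)\big)v^B(G),\quad
\ch_3^B(G)=\ch_3^{B_\lambda}(G)+O_\Lambda\big(|\lambda|\rho\,v^B(G)\big).
\end{equation}

\subsection{Almost vertical objects}
Let $F$ be the fibre class of a fibration of $X$ over a curve, and put $d^B=LF\ch_1^B$.

\begin{definition}
An object $G\in\Coh^B$ is \emph{$\eta$-vertical} at radius $\rho$ if $|d^B(G)|+\rho\,n(G)\le\eta\,v^B(G)$.
\end{definition}

For $E\in\cS(B,\rho)$, inequality \eqref{nef} with $D=\sigma L+\sigma^{-1}F$, $\sigma>0$, gives $\rho\,n(E)\le2\sqrt{d^B(E)v^B(E)}$. So $E$ is $\eta$-vertical once $d^B(E)/v^B(E)$ is small enough.

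\begin{lemma}\label{vertical}
Given $\Lambda\ge1$ and $\eps>0$, there is $\eta>0$, depending also on $L^3$ and $L^2F$ but on nothing else, with the following property. If $G$ is $\eta$-vertical and its Harder--Narasimhan factors $G_i$ have slopes $\lambda_i\in[-\Lambda\rho,\Lambda\rho]$, then
\[
\rho\max_\lambda|\rk G^\lambda|\le\eps v^B(G),\qquad \sum_id^{B_{\lambda_i}}(G_i)\le\eps v^B(G).
\]
\end{lemma}
\begin{proof}
Let $|\lambda|\le\Lambda\rho$, $U=G^\lambda$, $Q=G/U$, and $\delta=\sigma v^{B_\lambda}+\sigma^{-1}d^{B_\lambda}$ with $0<\sigma\le1$. Lemma \ref{rules}(3) gives $\delta(\cH^0U)\ge\rho\rk\cH^0U$ and $\delta(\cH^{-1}Q)\le0$. Applied to $G$, it bounds $\delta(\cH^0Q)$ and $-\delta(\cH^{-1}U)$ below by $-O_\Lambda(\rho\,n(G)/\sigma)$. Adding up,
\[
\rho\rk\cH^0U\le\delta(G)+O_\Lambda(\rho\,n(G)/\sigma)\le\big(\sigma+O_\Lambda(\eta/\sigma)\big)v^B(G).
\]
Since $|\rk U|\le\rk\cH^0U+n(G)$, the first claim follows on taking $\sigma=\sqrt\eta$. The sum in the second claim is $d^B(G)-L^2F\sum\lambda_i\rk G_i$, so summation by parts reduces it to the first.
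\end{proof}

\section{Reduction modulo $p$}\label{S3}
Let $\pi:X'\to X$ be a finite surjective morphism of smooth projective threefolds, possibly an absolute Frobenius. Put $L'=\pi^*L$, $K_\pi=K_{X'}-\pi^*K_X$ and $B'=\pi^*B+K_\pi/2$. By Grothendieck--Riemann--Roch,
\begin{equation}\label{GRR}
v^B(\pi_*G)=v^{B'}(G),\qquad L\ch_2^B(\pi_*G)=L'\ch_2^{B'}(G)+\gamma\rk G
\end{equation}
for a constant $\gamma$. We call $\pi$ \emph{$c$-bounded} if $\pi_*\cO$ and its dual are $c$-presented, $cL'\pm K_\pi$ are ample, and $|\gamma|\le cL'^3$.

\begin{lemma}\label{finite}
Let $\pi$ be $c$-bounded. The following hold with constants depending only on $c$.
\begin{enumerate}
\item Both $\pi^*$ and $\pi_*$ raise $\mu^+$ and lower $\mu^-$ by at most $O(1)$.
\item Suppose \eqref{Bog} holds on $X$ and $X'$ with constants at most $cL^3$ and $cL'^3$. If $\rho$ is large and $|\lambda|\le\rho/2$, then
\[
\pi^*\cP_{B,\rho}[\lambda]\subset\cP_{\pi^*B,\rho}[\lambda-O(1)],\qquad
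\pi^*\cQ_{B,\rho}[\lambda]\subset\cQ_{\pi^*B,\rho}[\lambda+O(1)].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) With the twist $B'$ on $X'$, the functor $\pi_*$ preserves $\mu$. Push forward a subsheaf or a quotient of $\pi^*V$, and use $\pi_*\pi^*V=V\otimes\pi_*\cO$. This proves the claim for $\pi^*$. The claim for $\pi_*$ follows because its adjoints are $\pi^*$ and $\pi^*(-)\otimes\cO(K_\pi)$.

(2) By \eqref{GRR}, $\theta_{B,\rho}\circ\pi_*=\theta_{B',\rho'}$ with $\rho'^2=\rho^2+O(1)$. By Lemma \ref{rules}(1) we may use the parameters $(B',\rho')$ on $X'$. Let $U\in\cP[\lambda]$, and take the triangle $K\to\pi^*U\to Q$ with $K\in\cP[\lambda-4c]$ and $Q\in\cQ[\lambda-4c]$. For large $\rho$, part (1) and Lemma \ref{rules}(3) give
\[
\pi^*U\in\D^{\le0}_{\Coh^{B'}},\qquad \pi_*K\in\D^{\le0}_{\Coh^B},\qquad \pi_*Q\in\D^{\ge0}_{\Coh^B}.
\]
Thus $Q\in\Coh^{B'}$, and $\pi_*Q$ is a quotient of $\cH^0_{\Coh^B}(U\otimes\pi_*\cO)$. By Lemma \ref{rules}(2), $\theta_{B',\rho'}(Q)\ge(\lambda-4c)v^{B'}(Q)$. Hence $Q=0$.

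For $U\in\cQ[\lambda]$, cut $\pi^*U$ at $\lambda+4c$ instead. The same estimates show that $K\in\Coh^{B'}$ and that $\pi_*K$ is a subobject of $\cH^0_{\Coh^B}(U\otimes\pi_*\cO)$. Lemma \ref{rules}(2) for $(\pi_*\cO)^\vee$ gives $U\otimes\pi_*\cO\in\cQ[\lambda+4c]$. Hence $K=0$.
\end{proof}

We return to the complex threefold $X$, with $L$ very ample. Choose a finite morphism $\pi:X\to\mathbb P^3$ with $\pi^*\cO(1)=\cO(L)$. Spread out $X$, $f$, $\pi$ and generators of $\NS(X)$ over a finitely generated subring of $\mathbb C$. A \emph{reduction} is a geometric fibre over a closed point of a sufficiently small dense open subset of the base. We enlarge the ring and shrink this subset as needed, so the characteristic $p$ may be assumed large. Twists $B$ always come from $\NS(X)_\Q$, and $\Phi$ is the absolute Frobenius.

\begin{proposition}\label{crude}
There are constants $c_0,c_1,\rho_0$, depending only on $(X,L)$, such that \eqref{Bog} holds on $X$ and its reductions, and the following hold there for all $B$, all $\rho\ge\rho_0$ and all $E\in\cS(B,\rho)$.
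\begin{enumerate}
\item $\ch_3^B(E)\le c_1\rho^2v^B(E)$.
\item On a reduction, define $R$ by $c_0+hR^2/2=p^2(c_0+h\rho^2/2)$, so that $\theta_{pB,R}\circ\Phi^*=p^2\theta_{B,\rho}$. Then $p\rho\le R\le2p\rho$, and $\Phi^*E$ lies in $\Coh^{pB}$ with $\nu_{pB,R}$-slopes in $[-R,R]$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Serre vanishing over the base, the sheaves $\Phi^e_*\cO$ and $(\Phi^e_*\cO)^\vee=\Phi^e_*\omega^{1-p^e}$ have Castelnuovo--Mumford regularity bounded independently of $e$ and of the reduction. So $\pi$ and all $\Phi^e$ are $c$-bounded for a single $c$. By Lemma \ref{finite}(1), for semistable $V$ the slopes of $\Phi^{e*}V$, divided by $p^e$, are within $O(1)$ of the slope of $V$. Langer's inequality \cite[Theorem 5.1]{Lan},
\[
L^3\cdot L\Delta(V)+(\rk V)^2(L_{\max}-\mu_L)(\mu_L-L_{\min})\ge0,
\]
in which $\Delta=\ch_1^2-2\ch_0\ch_2$ and $L_{\max},L_{\min}$ are the limits of the extreme normalized slopes, now gives \eqref{Bog}.

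(2) Apply Lemma \ref{finite}(2) to $\Phi$. Radius $\rho$ and slope $\lambda$ for $L'=pL$ mean radius $p\rho$ and slope $p\lambda$ for $L$. So $\Phi^*E\in\Coh^{pB}$ has slopes $O(p)$ at radius $p\rho$. Since $R-p\rho=O(p/\rho)$, the same holds at radius $R$ by Lemma \ref{rules}(1). Take $\rho_0$ large.

(1) On $\mathbb P^3$, objects of $\cS(B,\rho)$ satisfy $\ch_3^B\le\rho^2v^B/6$ by \cite{Mac}. We recall why this holds in every characteristic. The wall-crossing argument of \cite[Theorem 5.4]{BMS} reduces it to showing $\ch_3^s(G)\le0$ when $\ch_2^s(G)=0$ and $G$ is stable near $(B,\rho)=(s,0)$. Let $k$ be an integer with $x=k-2-s\in(-2,2)$. Stability gives $\Hom(\cO(k),G)=\Hom(G,\cO(k-4)[1])=0$, so
\[
0\ge\chi(G(-k))=\ch_3^s(G)+\Big(\frac{x^2}2-\frac16\Big)\ch_1^s(G)-\frac{x(x^2-1)}6\rk G.
\]
It remains to choose $k$ with $|x|\ge1$ and $x\rk G\le0$.

Now let $M_j$ be the vertices of a fundamental parallelepiped of $\NS(X)$ modulo torsion. After tensoring $E$ with a line bundle, $K_\pi/2-B$ is a convex combination $\sum w_jM_j$. By Lemma \ref{rules}(1), $E(M_j)$ and $E(M_j-K_\pi)$ lie in $\cP_{0,\rho}[-O(1)]\cap\cQ_{0,\rho}[O(1)]$. By Lemma \ref{finite}(2) and adjunction, so does $\pi_*E(M_j)$. The inequality on $\mathbb P^3$, applied to its Harder--Narasimhan factors, gives $\ch_3(\pi_*E(M_j))\le O(\rho^2)v^B(E)$ by \eqref{rank} and \eqref{recentre}. By Grothendieck--Riemann--Roch and the choice of the $w_j$,
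\[
\sum w_j\ch_3(\pi_*E(M_j))=\ch_3^B(E)+\gamma_2\ch_1^B(E)+\gamma_3\rk E,
\]
where $\gamma_2,\gamma_3$ range over bounded sets of algebraic classes on $X$. By hard Lefschetz, $\gamma_2$ is homologous to $LD$ for a bounded $D$, and this relation specializes. So the last two terms are $O(v^B(E))$ by \eqref{nef}.
\end{proof}

Truncating a locally free resolution, we can write any $G\in\Coh^B$ as $[A\to A']$ with $A$ torsion free and $A'$ locally free. A factorization $A\to N\to A'$ with $\mu^-(\operatorname{coker}(A\to N))>0$, $N$ torsion free and $\mu^+(\ker(N\to A'))\le0$ defines a subobject $[A\to N]$ with quotient $[N\to A']$.

\begin{lemma}\label{factor}
Every subobject $U\subset G$ arises in this way. If $U_1=[A_1\to N_1]$ lies in $\D^{\le0}_{\Coh^B}$ and $\Hom(U_1,G/U)=0$, then every chain map $U_1\to[N\to A']$ has a unique null-homotopy $N_1\to N$.
\end{lemma}
\begin{proof}
Represent $G/U$ by a truncated injective resolution $[Q^{-1}\to Q^0]$, so that $G\to G/U$ is a chain map, and take $N=Q^{-1}\times_{Q^0}A'$. For two-term complexes, morphisms in the homotopy category inject into those in the derived category: in the spectral sequence built from the Ext groups of the terms, no higher differential reaches them. This gives a null-homotopy. It is unique because $\Hom(\cH^0U_1,\cH^{-1}(G/U))=0$.
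\end{proof}

\begin{lemma}\label{open}
If $E\in\cS(B,\rho)$ on $X$, then its reductions lie in $\cS(B,\rho)$.
\end{lemma}
\begin{proof}
The slope filtrations of the cohomology sheaves spread out, and so does the vanishing of all $\Hom(\cO_x,E)$. Suppose a reduction is unstable, with first Harder--Narasimhan factor $U=[A\to N]$. Then $\theta_{B,\rho}(U)>0$, $U\in\cP(B,\rho)$ and $v^B(U)\le v^B(E)$. By Lemma \ref{rules}(3), $\rk N$ is bounded and $LD\ch_1(N)$ is bounded below for each nef $D$, hence bounded for each $D$. Moreover $\mu^+(N)$ is bounded above and $L\ch_2(N)$ is bounded below. Replacing $N$ by its reflexive hull preserves these bounds and still gives a subobject with $\theta_{B,\rho}>0$. Reflexive sheaves with such bounds form a bounded family over the base \cite[Theorem 4.4]{Lan}. So the existence of such a factorization is a constructible condition, and it fails at the generic point.
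\end{proof}

\section{Divisors and connections}\label{S4}
For a prime divisor $S$, let $\cN_{S,i}$ be the image of $\Sym^iT_X\to\cO_S(iS)$, and let $T_X(-\log S)$ be the kernel of $T_X\to\cO_S(S)$. Over $\mathbb C$, let $N_S$ be the line bundle generated by $\cN_{S,1}$ on a suitable resolution of $S$. In the proof of Theorem \ref{C}, only the next lemma uses the hypothesis on the fibres.

\begin{lemma}\label{normal}
For every $\eps>0$ there is $b\ge0$ such that $L\cdot N_S\ge-(\eps L^2+bLF)S$ for all prime divisors $S\subset X$.
\end{lemma}
\begin{proof}
Let $\omega\in c_1(L)$ be a K\"ahler form, with Hermitian metric $g_0$ on $T_X$, and let $\omega_C$ be the pullback of an area form of mass one on $C$. A real $(1,1)$-form $\zeta$ defines a function on tangent planes $\Pi$ by $\zeta\wedge\omega|_\Pi=\zeta(\Pi)\,\omega^2|_\Pi$. For a Hermitian metric $g$ on $T_X$ with curvature $\Theta_g$, put $\varphi_g(\Pi)=\frac i{2\pi}\langle\Theta_gu,u\rangle(\Pi)$, where $u$ is a $g$-unit normal of $\Pi$. Since $N_S$ is a quotient of the pullback of $T_X$, and curvature increases in quotients,
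\[
L\cdot N_S\ge\int_S\varphi_g(TS)\,\omega^2.
\]

Let $\Sigma$ be the finite critical set of $f$, and put $w=\log|df|^2$. Off $\Sigma$, split $g_0=g_v\oplus g_n$ along $\ker df$ and its orthogonal complement. Take $g=e^{-\psi}g_v\oplus g_n$, where $\psi\ge0$ is smooth and vanishes near $\Sigma$. Neither the splitting nor the quotient metric on $f^*T_C$ depends on $\psi$. So for $\Pi=\ker df$ the curvature formula for a quotient reads
\[
\varphi_g(\Pi)=(dd^cw)(\Pi)-e^{-\psi}q,
\]
where $q\ge0$ comes from the second fundamental form for $g_0$. In particular $\varphi_g\ge\varphi_{g_0}\ge-c$ on all planes killed by $df$, with $c$ independent of $\psi$.

Let $\chi$ be a cutoff function equal to $1$ within distance $r$ of $\Sigma$, supported within distance $2r$, and with $dd^c\chi=O(r^{-2})$. Choose $\psi$ with $e^{-\psi}q<\eps/2$ on the support of $1-\chi$. Then $\varphi_g>(1-\chi)dd^cw-c\chi-\eps/2$ on the planes killed by $df$. These are exactly the zeros of the nonnegative function $\omega_C(\Pi)$. By compactness there is $b$ such that, on all planes,
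\[
\varphi_g\ge(1-\chi)dd^cw-c\chi-\eps/2-b\,\omega_C .
\]
We integrate over $S$. By Lelong's monotonicity formula, the volume of $S$ within distance $2r$ of $\Sigma$ is $O(r^4)L^2S$, uniformly in $S$. By \L ojasiewicz's inequality, $w=O(|\log r|)$ on the support of $d\chi$. Stokes' formula gives
\[
\int_S(1-\chi)dd^cw\wedge\omega=-\int_Sw\,dd^c\chi\wedge\omega=O(r^2|\log r|)L^2S.
\]
It suffices to have chosen $r$ small.
\end{proof}

\begin{lemma}\label{sections}
For every $\eps>0$ there is $b\ge0$ with the following property. Given $e$, there is an integer $k$ such that, on all reductions, every prime divisor $S$ with $L^2S\le e$ satisfies:
\begin{enumerate}
\item $I_S(kL)$ and $T_X(-\log S)(kL)$ are globally generated;
\item for every $i\ge0$ there is an integer $j\le i\eps_S+k$ such that $\cN_{S,i}(jL)|_Y$ has a nonzero section for general $Y\in|L|$. Here $\eps_S=\eps+b\,LFS/L^2S$.
\end{enumerate}
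\end{lemma}
\begin{proof}
These divisors are parametrized by a scheme of finite type over the base, which gives (1). Take $b$ from Lemma \ref{normal} for $\eps/2$. In characteristic zero, $\cN_{S,i}|_Y$ generates $N_S^i$ on the normalization of the integral curve $S\cap Y$. So it contains the product of $N_S^i$ with the conductor, and
\[
\chi(\cN_{S,i}(jL)|_Y)\ge i\,L\cdot N_S+jL^2S-O_S(1).
\]
This is positive for some $i_0\ge1$ and $j_0\le i_0\eps_S$. By generic flatness, positivity for $(i_0,j_0)$ spreads from a point of the parameter scheme to an open subset of its closure. By noetherian induction, finitely many pairs $(i_0,j_0)$ serve for all points of characteristic zero, hence for all points over a dense open subset of the base. For general $i$, multiply a power of the resulting section with sections of $\cN_{S,1}(cL)$, where $T_X(cL)$ is globally generated.
\end{proof}

On a reduction, let $\cD_k$ be the sheaf of crystalline differential operators of order $\le k$, so that $\cD_k/\cD_{k-1}=\Sym^kT_X$. Let $N$ be a torsion free sheaf with a flat connection on its generic fibre. Inside that fibre put $M_k=\cD_kN$, and let $\gr_k=M_k/M_{k-1}$ for $k\ge1$. Then $\gr=\bigoplus_{k\ge1}\gr_k$ is a $\Sym T_X$-module generated by $\gr_1$. Let $\mathcal I_S\subset\Sym T_X$ be the ideal generated by $I_S$ and $T_X(-\log S)$.

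\begin{lemma}\label{local}
Let $\ell(k)$ be the length of $\gr_k$ at the generic point of a prime divisor $S$, and suppose $\rk N\le n$ and $\ell(1)\le n$. Then $\ell(k)\le n\ell(1)$ for all $k$. There is $k_0=k_0(n)$ such that, if $p>k_0$, then $\ell(k)$ is nonincreasing for $k\ge k_0$, and $\mathcal I_S^{k_0}$ kills $\gr$ at the generic point of $S$.
\end{lemma}
\begin{proof}
We work at the generic point of $S$. Take \'etale coordinates $x,y,z$ with $S=\{x=0\}$, and let $\xi_x,\xi_y,\xi_z$ be the symbols of $\partial_x,\partial_y,\partial_z$. Then $\mathcal I_S=(x,\xi_y,\xi_z)$. Since $x^{\ell(1)}$ kills $\gr_1$, it kills $\gr$, and $\ell(k)\le n\ell(1)\le n^2$.

By this bound, each generator of $\gr/x\gr$ is killed by a nonzero form of degree $n^2$ in any two of the symbols. These three binary forms have finitely many common zeros in $\mathbb P^2$. After adding general constant multiples of $x$ to $y$ and $z$, the symbol $\xi_x$ vanishes at none of them. Modulo $\xi_x$ the three forms then generate all forms of degree $\ge2n^2$. By Nakayama's lemma, $\xi_x:\gr_k\to\gr_{k+1}$ is onto for $k\ge2n^2$. This proves monotonicity. It also gives $k\ge2n^2$, bounded in terms of $n$, with $\ell(k)=\ell(k+1)=\ell(k+2)$.

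Put $W=M_{k+1}/M_{k-1}$ and $W'=M_{k+2}/M_k$, and let $\iota:W\to W'$ be the natural map. Then $\partial_x:W\to W'$ is bijective. Write the completed local ring as $\mathbb K[[x]]$, with $\mathbb K$ the coefficient field containing the constants and $y,z$. The operator $\hbar=\partial_x^{-1}\iota$ makes $W$ a free $\mathbb K[\hbar]/(\hbar^2)$-module of rank $\ell(k)$. The operator $P=\partial_x^{-1}\partial_y$ commutes with $\hbar$, as does $x$, and
\[
[x,P]=\hbar P,\qquad [P,u]=\hbar\,\partial_y(u)\quad(u\in\mathbb K).
\]
Choose a basis in which $x=x_0+\hbar x_1$ with $x_0$ a nilpotent Jordan matrix, and let $\partial$ be $\partial_y$ applied to coordinates. Then $P^j=P_0^j+\hbar(P_{(j)}+jP_0^{j-1}\partial)$ for matrices $P_0,P_{(j)}$. Since $x_0$ commutes with $P_0$ and $\partial$, the identity $[x,P^j]=j\hbar P^j$ becomes
\[
jP_0^j=[x_1,P_0^j]+[x_0,P_{(j)}].
\]
For $p>n^2$ we get $\operatorname{tr}P_0^j=0$ for $1\le j\le n^2$, so $P_0=\xi_x^{-1}\xi_y$ is nilpotent. Hence $\xi_y^{n^2}$ kills $\gr_k$, and $\xi_y^{n^2+k}$ kills $\gr$. The same applies to $\xi_z$.
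\end{proof}

\section{The Bogomolov--Gieseker type inequality}\label{S5}
We keep the notation of Proposition \ref{crude}.

\begin{proposition}\label{almost}
There are constants $\rho_1,c_2$, depending only on $(X,L)$, such that for every $\tau\in(0,1)$ there is $\eta>0$ with the following property. Let $\rho\ge\rho_1$, and let $E\in\cS(B,\rho)$ be an $\eta$-vertical object on $X$. Then on its reductions every subobject of $G=\Phi^*E$ in $\Coh^{pB}$ satisfies
\[
\theta_{pB,R}\le c_2\tau p^2v^B(E).
\]
\end{proposition}
\begin{proof}
Choose $c$ such that $T_X$ is $c$-presented, and put $\kappa=4c$. Then $\Sym^kT_X$ is $ck$-presented and $\Phi^*T_X$ is $cp$-presented. By Lemma \ref{finite}(1) there is a rational $s>0$ such that $\mu^-(V)>s$ implies $\mu^-(\Phi^*V)>0$, for the twists $B$ and $pB$. Take $\rho_1>\max\{\rho_0,4\kappa,3s\}$.

Put $m=v^B(E)$ and $\eps=\tau^4$, and take $b$ from Lemma \ref{sections}. By Lemma \ref{open}, Proposition \ref{crude}(2) applies to $G$. Write $\theta$, $v$, $\cP[\lambda]$ for the parameters $(pB,R)$, and put $\theta_\lambda=\theta-\lambda v$. In this proof the implied constants may depend on $E$ and $\tau$, but not on the reduction or on the index $k$.

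\medskip
\textbf{Step 1.} Choice of a step of the filtration.
\medskip

Give the Harder--Narasimhan factor $G_i$, of slope $\lambda_i$, the weight
\[
w(G_i)=v(G_i)+\tfrac b\eps\,d^{pB+\lambda_iL}(G_i)\ge v(G_i),
\]
and extend $w$ additively. Since $G$ is $2\eta$-vertical, Lemma \ref{vertical} gives $w(G)\le2pm$ for small $\eta$. Put $J=4m/\tau$, and let $\lambda$ maximize $w(G^\lambda)+J\lambda$ among the integers $\le\tau p$. Then $0\le\lambda\le\tau p$, and $U=G^\lambda$ satisfies
\begin{equation}\label{sun}
w(G^{\lambda-x}/U)\le Jx\qquad\text{for all integers }x\ge0.
\end{equation}
By \eqref{rank}, $\rk U=O(1)$. If $Jx<R/3$, then \eqref{rank} also shows that $G^{\lambda-x}/U$ and its factors are torsion sheaves, so that its weight is $\eps^{-1}(\eps L^2+bLF)\ch_1$.

\medskip
\textbf{Step 2.} A meromorphic connection.
\medskip

Write $E=[A\to A']$, and $G^j=[\Phi^*A\to N^j]$ as in Lemma \ref{factor}. Put $N=N^\lambda$. By Lemma \ref{rules}(2), $\cD_k\otimes G^j\in\cP[j-\kappa k]$ whenever $j,j-\kappa k\in[-R,R]$. Lemma \ref{factor} then gives a unique map
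\[
\cD_k\otimes N^j\to N^{j-\kappa k}
\]
compatible with the canonical connections on $\Phi^*A$ and $\Phi^*A'$. By uniqueness these maps are compatible with composition. For $k=0$ and $Jx<R/3$ they give inclusions $N\subset N^{\lambda-x}$ with torsion quotient $G^{\lambda-x}/U$. So we obtain a flat connection on the generic fibre of $N$, for which $\Phi^*A\to N\to\Phi^*A'$ are horizontal.

Define $M_k$ and $\gr_k$ as in Section \ref{S4}. Every $M_k$ maps to $\Phi^*A'$, and $M_k\subset N^{\lambda-\kappa k}$ if $J\kappa k<R/3$. In particular $v(\gr_1)\le J\kappa$. So Lemma \ref{local} applies with $n=O(1)$, and $v(\gr_k)=O(1)$. Since the image of $\Phi^*A$ is stable under the connection, $\gr_k$ is a quotient of $\Sym^kT_X\otimes\cH^0(U)$. By Lemma \ref{rules}(2) and (4),
\begin{equation}\label{grcrude}
\text{every quotient sheaf of $\gr_k$ lies in }\cP[\lambda-\kappa k]\qquad(1\le k\le3p).
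\end{equation}

\medskip
\textbf{Step 3.} We have $\theta_\lambda(\gr_k)\ge-k(\eps L^2+bLF)\ch_1(\gr_k)-O(1)$.
\medskip

The prime divisors $S$ in the support of $\gr_1$ are bounded in number and degree. For each of them, Lemma \ref{sections}(1) provides a function $x_S$ and vector fields $\xi_S,\xi'_S$, all twisted by bounded multiples of $L$, which generate $\mathcal I_S$ at the generic point of $S$. It also provides a section $u_S$ of a bounded multiple of $L$ which is nonzero on $S$ and kills $\gr$ at the generic points of the other divisors.

Consider the submodules of $\gr$ generated by $u_Sx_S^{i_0}\xi_S^{i_1}{\xi'_S}^{i_2}\gr_1$ with $i_0+i_1+i_2<k_0$. Add them one at a time, in order of decreasing $i_0+i_1+i_2$. This filters a submodule that agrees with $\gr$ in codimension one. By Lemma \ref{local}, each successive quotient is supported in codimension one on a single $S$, and is killed by $\mathcal I_S$ at its generic point. So $\gr_k$ is an extension of sheaves of dimension $\le1$, on which $\theta_\lambda\ge0$, and of pure two-dimensional quotients $Q$ of sheaves $\gr_1\otimes\cN_{S,i}(-j'L)$, with $i<k$ and $j'=O(1)$.

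As $\cN_{S,i}$ has rank one on $S$, the sheaf $Q(j'L)$ is the pure part of $Q_1\otimes\cN_{S,i}$ for a pure quotient $Q_1$ of $\gr_1$. On a general $Y\in|L|$, the section of Lemma \ref{sections}(2) gives an injection $Q_1|_Y\to Q((j+j')L)|_Y$ with cokernel of finite length. Using \eqref{grcrude} for $Q_1$, we get
\[
\theta_\lambda(Q)\ge\theta_\lambda(Q_1)-(j+j')v(Q)\ge-(k\eps_S+O(1))v(Q).
\]
Summing over the sheaves $Q$ proves the claim.

\medskip
\textbf{Step 4.} We have $v(M_{3p}/N)\le24(\kappa+1)\tau mp+O(1)$.
\medskip

Let $J\kappa k<R/3$. Then $W=M_k/N$ is a subsheaf of the torsion sheaf $G^{\lambda-\kappa k}/U$, hence a subobject of $G/U$. By Step 3 and \eqref{sun},
\[
\theta_\lambda(W)\ge-\eps\kappa Jk^2-O(k).
\]
On the other hand, $W_1=W\cap(G^{\lambda-x}/U)$ has $\theta_\lambda(W_1)\le0$ and $v(W_1)\le Jx$, and $W/W_1$ embeds in $G/G^{\lambda-x}$. Hence
\[
\theta_\lambda(W)\le-x\,(v(W)-Jx).
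\]
Taking $x=\lceil\tau^2k\rceil$ gives $v(W)\le(\kappa+1)\tau^2Jk+O(1)$. By Lemma \ref{local}, $(k-k_0)v(\gr_k)\le v(W)$. So for one large $k$, independent of $p$,
\[
v(\gr_k)\le2(\kappa+1)\tau^2J=8(\kappa+1)\tau m.
\]
By monotonicity this bound holds for all larger $k$, and the claim follows.

\medskip
\textbf{Step 5.} Descent.
\medskip

The $p$-curvature is a map $\Phi^*T_X\otimes\cH^0(U)\to M_p$ whose composition with $M_p\to\Phi^*A'$ is zero. Let $V\subset M_{3p}$ be the saturation of its image. By Lemma \ref{rules}(2), $\mu^-(V)>0$. The generic fibre of $V$ is horizontal, and the quotient connection has $p$-curvature zero. Therefore all differential operators act on this quotient through $\cD_{3p}$, and $M_{3p}/V$ is stable under the connection. By Cartier descent \cite[Theorem 5.1]{Kat}, the factorization $\Phi^*A\to M_{3p}/V\to\Phi^*A'$ is the pullback of a factorization $A\to M'\to A'$.

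Let $V'$ be the part of $\ker(M'\to A')$ with slopes $\mu>s$, and put $U'=[A\to M'/V']$. Then $\Phi^*U'$ is an iterated extension of $U$, the $\gr_k$ with $k\le3p$, $V[1]$ and $\Phi^*V'[1]$. By \eqref{grcrude},
\[
\Phi^*U'\in\cP[-3\kappa p],\qquad v(\Phi^*U')\le v(U)+v(M_{3p}/N).
\]
Lemma \ref{rules}(3) gives $\mu^-(\Phi^*\cH^0U')>R/3$, hence $\mu^-(\cH^0U')>s$. So $U'$ is a subobject of $E$ in $\Coh^{B+sL}$. Since $v^{B+sL}$ is admissible for $(B,\rho)$, Lemma \ref{indep} gives $\theta_{B,\rho}(U')\le0$, that is, $\theta(\Phi^*U')\le0$.

Since $\cH^{-1}(\Phi^*U')\subset\cH^{-1}(G)$, we have $\Phi^*U'\in\Coh^{pB}$. The inclusion $U\subset G$ factors through $\Phi^*U'$, so $U\subset\Phi^*U'$, and
\[
\theta(U)\le-\theta(\Phi^*U'/U)\le3\kappa p\,v(\Phi^*U'/U)\le3\kappa p\,v(M_{3p}/N).
\]
Finally, every subobject of $G$ has $\theta\le\theta(G^0)\le\theta(U)+\tau p^2m$. Step 4 completes the proof.
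\end{proof}

In the next statement and in Section \ref{S6} we take $c_0=0$. On $X$, changing $c_0$ only reparametrizes the radius.

\begin{theorem}\label{BG}
Let $L$ be ample, $I\subset\mathbb R_{>0}$ compact and $\eps>0$. There is a constant $b$ such that
\[
\ch_3^B(E)\le\eps v^B(E)+b\,d^B(E)
\]
for all $B\in\NS(X)_\Q$, all $\rho\in I\cap\sqrt{\Q_{>0}}$ and all $E\in\cS(B,\rho)$.
\end{theorem}
\begin{proof}
By rescaling we may assume that $L$ is very ample. Put $m=v^B(E)$. We write $o(1)$ for a quantity that tends to zero with $d^B(E)/m$, uniformly in $E$, $B$ and $\rho$. Since $d^B(E)\ge0$, it suffices to prove that $\ch_3^B(E)\le O(m)$ and $\ch_3^B(E)\le o(1)m$.

\medskip
\textbf{Step 1.} The case where $\min I$ is large.
\medskip

Here we use the constant $c_0$ of Proposition \ref{crude}, and assume $I\subset[\rho_1,\infty)$. The first bound is Proposition \ref{crude}(1). Fix a rational $\sigma\in(0,1)$, pass to a reduction, and filter $G=\Phi^*E$ at the smaller radius $R'=\sigma p$. By Proposition \ref{crude}(2) and Lemma \ref{rules}(5), the factors $G_i$ have slopes $|\lambda_i|\le\Lambda R'$, where $\Lambda=4\max I/\sigma$. We have $\theta_{pB,R'}=\theta_{pB,R}+\frac h2(R^2-R'^2)\rk$. So Proposition \ref{almost}, and Lemma \ref{vertical} at radius $R'$, give
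\[
\sum|\lambda_i|\,v^{pB}(G_i)=2\theta_{pB,R'}(G^0)-\theta_{pB,R'}(G)=o(1)p^2m.
\]
For large $p$, Proposition \ref{crude}(1) applies to every $G_i\in\cS(pB+\lambda_iL,R'_{\lambda_i})$. With \eqref{recentre} we obtain
\[
p^3\ch_3^B(E)=\sum\ch_3^{pB}(G_i)\le c_1R'^2pm+O_\Lambda(R')\sum|\lambda_i|\,v^{pB}(G_i).
\]
Thus $\ch_3^B(E)\le(c_1\sigma^2+o(1))m$. As $\sigma$ is arbitrary, the second bound follows.

\medskip
\textbf{Step 2.} The general case.
\medskip

Take $c_0=0$, and choose $\rho'\ge\max I$ so large that Step 1 applies to radii $\ge\rho'$. Filter $E$ at radius $\rho'$. By Lemma \ref{rules}(5), the slopes $\lambda_i$ of the factors $E_i$ are uniformly bounded. Applying Step 1 to the $E_i$ and using \eqref{recentre}, we find for every $\sigma>0$ a constant $b_\sigma$ with
\[
\ch_3^B(E)\le O(\sigma)m+b_\sigma\sum d^{B_{\lambda_i}}(E_i)+O(1)\sum|\lambda_i|\,v^B(E_i).
\]
For $\sigma=1$ the right side is $O(m)$, by \eqref{nef} and \eqref{recentre}. By Lemma \ref{vertical}, the first sum is $o(1)m$. So is the second: it equals $2\theta_{B,\rho'}(E^0)-\theta_{B,\rho'}(E)$, where $\theta_{B,\rho}(E^0)\le0=\theta_{B,\rho}(E)$ and both ranks are $o(1)m$. Again $\sigma$ is arbitrary.
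\end{proof}

\section{Stability conditions on fibred threefolds}\label{S6}
\subsection{Mixed tilt-stability}
We recall Sun's definitions. For a sheaf of positive rank, $\mu_C=HF\ch_1/(H^2F\ch_0)$. For a two-dimensional sheaf supported on fibres, $\mu_C=H\ch_2/(H^2\ch_1)$. In all other cases $\mu_C=+\infty$. Let $\cT_C=\{\mu_C^->\beta\}$ and $\cF_C=\{\mu_C^+\le\beta\}$, with tilt $\Coh_C^{\beta H}$.

Choose $m_0$ such that $L=m_0H_t$ is very ample, and define $\rho$ by $\rho^2L^3=m_0(t+1)\alpha^2H^2F$. Write $\theta=\theta_{\beta H,\rho}=m_0\Im Z_{a,l}$ and $d=d^{\beta H}$. The mixed tilt-slope on $\Coh_C^{\beta H}$ is $\nu_{\alpha,\beta,t}=\theta/d$, with value $+\infty$ if $d=0$. The heart $\cA_t^{\alpha,\beta}$ is generated by the objects with mixed slopes $>0$ and the shifts by $[1]$ of those with mixed slopes $\le0$.

We use the following facts from \cite[Lemma 3.14 and Theorem 4.1]{Sun1} and \cite[Section 2.2]{Sun2}. The category $\Coh_C^{\beta H}$ is noetherian, $d\ge0$ on it, and $d(G)=0$ implies $\theta(G)\ge0$. So Harder--Narasimhan filtrations exist. If $d(G)=\theta(G)=0$, then $\cH^0(G)$ has finite length, and $\cH^{-1}(G)$ is zero or a $\mu_C$-semistable sheaf of slope $\beta$ supported on fibres.

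\begin{lemma}\label{mixed}\leavevmode
\begin{enumerate}
\item A $\nu_{\alpha,\beta,t}$-semistable object $E$ of finite slope $\lambda$ lies in $\cS(\beta H+\lambda F,\rho)$.
\item A $\mu_C$-semistable sheaf $V$ of slope $\beta$ supported on fibres lies in $\cS(\beta H,\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $B=\beta H+\lambda F$. Then $\theta_{B,\rho}=\theta-\lambda d$, and $d=d^B$ is admissible. We have $\cT_C\subset\cT_d$, and $\cT_d\cap\cF_C$ consists of sheaves supported on fibres, with $\theta_{B,\rho}\le0$. By semistability and Lemma \ref{compare}, $E\in\cP(\theta_{B,\rho},\cT_C)\subset\cP(B,\rho)$.

Since $E$ has no nonzero subobject with $d=0$, we have $\Hom(\cO_x,E)=0$, and $\cH^{-1}(E)$ is torsion free. Hence $\cH^{-1}(E)\in\cT_d^\perp$. Let $S\subset\cH^{-1}(E)$ be the $\cT_{v^B}$-part. If $S\ne0$, then $\theta_{B,\rho}(S)<0$ by Lemma \ref{indep}, and
\[
0=\theta_{B,\rho}(E)=\theta_{B,\rho}(\cH^0_{\Coh^B}E)-\theta_{B,\rho}(S)>0.
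\]
So $S=0$ and $E\in\Coh^B$, which proves the claim.

(2) In the tilt at $\cT_d$, a subobject of $V$ is a sheaf in $\cT_d$ with $d=0$, hence a torsion sheaf. Its kernel to $V$ is torsion free, so it is a subsheaf. Thus $V\in\cP(\beta H,\rho)$. Also $V$ is pure and $\theta(V)=0$.
\end{proof}

\begin{theorem}\label{conj}
For every $a>0$ there is a constant $b$ such that every $\nu_{\alpha,\beta,t}$-semistable object of finite slope $\lambda$ satisfies
\[
\ch_3^\beta\le(aH^2+bHF)\ch_1^\beta+\lambda\,(F\ch_2^\beta-aH^2F\ch_0).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{mixed}(1), we may apply Theorem \ref{BG} with $B=\beta H+\lambda F$ and $\eps=a/m_0^2$. Now expand, using $H_t^2=H^2+2tHF$ and $F^2=0$.
\end{proof}

The relative tilt-slope on $\Coh_C^{\beta H}$ is $\nu^{\alpha,\beta}_{H,F}=(F\ch_2^\beta-\frac{\alpha^2}2H^2F\ch_0)/HF\ch_1^\beta$. The next inequality has the same leading terms as \cite[Conjecture 3.6]{Sun2}. We do not obtain the explicit correction terms proposed there.

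\begin{corollary}
There is a constant $b$ such that every $\nu^{\alpha,\beta}_{H,F}$-semistable object of finite slope $\nu$ satisfies
\[
\ch_3^\beta-\frac{\alpha^2}2H^2\ch_1^\beta\le\nu\Big(H_t\ch_2^\beta-\frac{t+1}2\alpha^2H^2F\ch_0\Big)+bHF\ch_1^\beta.
\]
\end{corollary}
\begin{proof}
Such an object has no nonzero subobject with $d=0$. So its mixed Harder--Narasimhan factors $E_i$ have finite slopes $\lambda_1>\lambda_2>\cdots$. Put $y_i=(\nu^{\alpha,\beta}_{H,F}(E_i)-\nu)HF\ch_1^\beta(E_i)$. The partial sums of the $y_i$ are $\le0$ and their total is $0$, so $\sum\lambda_iy_i\le0$. Now add up the inequalities of Theorem \ref{conj} for the $E_i$, with $a=\alpha^2/2$.
\end{proof}

\subsection{The support property}
\begin{theorem}\label{stab}
For every $a>0$ and all sufficiently large $l$, the pair $(Z_{a,l},\cA_t^{\alpha,\beta})$ is a stability condition with the support property on the full numerical Grothendieck group.
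\end{theorem}
\begin{proof}
For $B\in\beta H+\Q L$, put
\[
Z_B=(aH^2+lHF)\ch_1^B-\ch_3^B+i\,\theta_{B,\rho}/m_0,
\]
so that $Z_{\beta H}=Z_{a,l}$. Let $\cA_B$ be the tilt of $\Coh^B$ at $\nu_{B,\rho}=0$. Fix a large $l$. By Theorem \ref{BG}, \eqref{rank} and \eqref{recentre}, there are rational $\gamma,\eta>0$, independent of $B$, such that
\begin{equation}\label{pos}
\Re Z_B(G)\ge\gamma v^B(G)\quad\text{if $G\in\Coh^B$ has slopes in }[-\eta,\eta].
\end{equation}
So $Z_B$ is a stability function on $\cA_B$. This heart is noetherian (\cite[Proposition 5.2.2]{BMT}, \cite{PT}) and $\Im Z_B$ is discrete. Hence $\sigma_B=(Z_B,\cA_B)$ has the Harder--Narasimhan property.

\medskip
\textbf{Step 1.} We have $\cA_{\beta H}=\cA_t^{\alpha,\beta}$.
\medskip

Order the values of $\Theta=(\Im Z_{a,l},-\Re Z_{a,l})$ lexicographically. Then $\Theta>0$ on the nonzero objects of $\cA_{\beta H}$. The same holds for $\cA_t^{\alpha,\beta}$, by \eqref{pos}, Lemma \ref{mixed} and the facts recalled before it. So the aisles of the two hearts are $\cP(\Theta,\cT_{v^{\beta H}})$ and $\cP(\Theta,\cT_C)$. The first equals $\cP(\Theta,\cT_d)$ by Lemmas \ref{compare} and \ref{indep}. So does the second by Lemma \ref{compare}, because $V[1]\in\cA_t^{\alpha,\beta}$ for all $V\in\cT_d\cap\cF_C$.

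\medskip
\textbf{Step 2.} The support property holds for $(\rk,\ch_1^B,L\ch_2^B,\ch_3^B)$, uniformly in $B$.
\medskip

Let $E\in\cA_B$ be semistable of phase $\phi$. Let $K$ be the part of $\cH^{-1}_{\Coh^B}(E)$ with slopes $\ge-\eta$, and let $T$ be the quotient of $\cH^0_{\Coh^B}(E)$ with slopes $<\eta$. Then $K[1]$ is a subobject of $E$ and $T$ is a quotient. If $\phi\ge1/2$, all quotients of $E$ have $\Re Z_B\le0$. So \eqref{pos} gives $T=0$ and $\gamma v^B(K)\le|\Re Z_B(E)|$. If $\phi\le1/2$, we get in the same way $K=0$ and $\gamma v^B(T)\le\Re Z_B(E)$.

All other tilt-semistable factors of $E$ have $v^B\le|\theta_{B,\rho}|/\eta$, and the values of $|\theta_{B,\rho}|$ on all factors add up to $\theta_{B,\rho}(E)$. On tilt-semistable objects the norm of $(\rk,\ch_1^B,L\ch_2^B)$ is $O(v^B+|\theta_{B,\rho}|)$ by \cite[Theorem 3.5]{BMS}. So this norm is $O(|Z_B(E)|)$ for $E$, and then so is $|\ch_3^B(E)|$.

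\medskip
\textbf{Step 3.} All $\sigma_B$ lie in one connected component.
\medskip

The lattice of Step 2 is the same for all $B\in\beta H+\Q L$. Let $\mathsf P_B$ be the slicing of $\sigma_B$. The vanishing of $T$ and of $K$ in Step 2 shows that
\[
\mathsf P_B(\ge\tfrac12)\subset\cP_{B,\rho}[\eta],\qquad\cP_{B,\rho}[-\eta]\subset\mathsf P_B(>-\tfrac12).
\]
If $B'-B$ is small, Lemma \ref{rules}(1) places $\D^{\le0}_{\cA_{B'}}$ between $\cP_{B,\rho}[\eta]$ and $\cP_{B,\rho}[-\eta]$. So $\cA_{B'}$ is a tilt of $\mathsf P_B(-\frac12,\frac12]$. The same is true of the heart of the deformation of $\sigma_B$ with central charge $Z_{B'}$ given by \cite[Theorem 7.1]{Bri}. Two stability conditions with the same central charge, whose hearts are tilts of one heart, are equal \cite[Lemma 8.11]{BMS}. The required smallness of $B'-B$ is uniform in $B$, so the claim follows.

\medskip
\textbf{Step 4.} The full support property.
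\medskip

We argue with masses, as in \cite{LLL,Che}. Let $\mathsf m$ be the mass for $\sigma_{\beta H}$. Masses in one connected component are comparable \cite[Proposition 8.1]{Bri}, so Step 3 gives $\mathsf m(E(kL))=O_k(\mathsf m(E))$. Every line bundle $M$ lies in the thick subcategory generated by the $\cO(kL)$, and mass is subadditive in triangles \cite[Proposition 3.3]{Ike}. Hence, for semistable $E$,
\[
|Z_{a,l}(E\otimes M)|\le\mathsf m(E\otimes M)=O_M(|Z_{a,l}(E)|).
\]
We have $Z_{a,l}=\int\zeta\ch$ for an invertible class $\zeta$ in the complexified ring of algebraic cohomology classes. On a threefold this ring is spanned by the classes $\ch(M)$, by hard Lefschetz. So finitely many of the functionals $Z_{a,l}(-\otimes M)$ span the dual of the numerical Grothendieck group. This proves the support property.
\end{proof}

\begin{remark}\label{fibre}
Let $i:X_s\to X$ be a smooth fibre. By the definition of $\mu_C$, the functor $i_*$ maps $\Coh^{\beta H}(X_s)$ to objects of $\Coh_C^{\beta H}$ with $d=0$, hence into $\cA_t^{\alpha,\beta}$. Moreover
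\[
Z_{a,l}\circ i_*=-\ch_2^\beta+aH^2\ch_0+\sqrt{-1}\,H\ch_1^\beta .
\]
Up to rescaling the imaginary part, this is the central charge $-\int e^{-\beta H-\sqrt{-2a}\,H}\ch$ on $X_s$. So every positive fibre volume occurs.
\end{remark}

\begin{remark}\label{sharp}
The argument of Lemma \ref{mixed}(2) gives $\cO_F\in\cS(0,\rho)$, and $\ch_3(\cO_F)=d^0(\cO_F)=0$. So Theorem \ref{BG} fails for $\eps<0$. Next, blow up a point on a smooth fibre, with exceptional plane $P$, and take $B=-P/2$. Then $\ch^B(\cO_P)=(0,P,0,\frac1{24})$, and the same argument gives $\cO_P\in\cS(B,\rho)$. Since $LF\cdot P=0$, the inequality fails for $\eps<1/(24L^2P)$, whatever $b$ is. So the hypothesis on the fibres cannot be dropped.
\end{remark}

\end{document}
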